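# Bianchi permutability for discrete special isothermic nets by linear superposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the permutability theorem of Burstall, Hertrich-Jeromin, Rossman and Santos for Bäcklund transforms of discrete special isothermic nets. The gauge theory of the original proof is replaced by one linear superposition formula, which also gives the conserved quantity of the fourth net explicitly. Consequences for discrete nets of constant mean curvature are discussed.

**MSC 2020.** *53A70*, 53A10, 53A31, 37K35

## 1. Introduction

Discrete isothermic nets were introduced in [1], and their Darboux transformation in [11]. Burstall, Hertrich-Jeromin, Rossman and Santos [4] singled out the nets that carry a polynomial conserved quantity. These are the "special isothermic nets of type $N$", and the case $N=1$ defines nets of constant mean curvature ("cmc nets") in every space form. What makes this discretization integrable is the Bianchi permutability theorem [4, Thm. 4.7]: two Bäcklund transforms of a special isothermic net have a common Bäcklund transform, with the parameters exchanged. This theorem is our subject.

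The proof in [4] works with Lorentz boosts that depend rationally on a spectral parameter. It draws on:

- an identity between products of boosts, proved by comparing parametrizations of a circle;
- the equivalence of isothermicity with flatness of a family of connections, and a gauge relation between the families of a Darboux pair;
- permutability of the Darboux transformation, quoted from [11];
- two limit computations at poles of the boosts, one for the Bäcklund condition and one for its symmetry.

The later accounts known to us keep this framework. See [5, Lemma 4.7] and [7] for the boost identity, [14] for discrete Bäcklund transforms, [6, Thm. 3.6] for the smooth theorem, and [9] for the passage from smooth to discrete surfaces.

Our proof takes none of these four items as input. We write the conserved quantity condition without denominators, as a symmetric "link" between two vectors, and show in two lines that links close up around a quadrilateral (Lemma 3.3). This lets us carry both the conserved quantity and the second transform over to the first transform. Links preserve inner products, so the Bäcklund condition is carried along with them. Permutability of the Darboux transformation comes out as a special case.

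Several ingredients are borrowed. Moutard lifts of isothermic nets, and the view of the Darboux transformation as a Moutard transformation [13], are due to [2] and [10]. The closed form $F_i\wedge F_j$ is taken from [8]. Constructing the fourth net by transporting one transform along the other is standard, see [7, Sect. 2.7]. The closest precedent is [4] itself: the link equation occurs in its Lemma 3.7, and the superposition formula for *linear* quantities on a face occurs in its Sect. 5.1, in a study of $3\times3$-nets. Our observation is that this formula holds for arbitrary vectors and, used on the quadrilaterals *between* a net and its transform, makes the gauge theory unnecessary. Whatever we use is proved below.

Sect. 2 fixes the setting, Sect. 3 contains the superposition formula, and the theorem is proved in Sect. 4. In Sect. 5 we specialize to cmc nets and recover, by the same means, the comparison in [4] with the older definitions.

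## 2. Isothermic nets and Moutard quadrilaterals

Points of $S^3$ are null lines in $\mathbb R^{4,1}$, and capital letters denote their lifts. Thus $f\ne f'$ if and only if $\langle F,F'\rangle\neq0$. For distinct points, put
$$
\Gamma^q_{f,f'}X=X+\frac{(q-1)\langle X,F'\rangle F+(q^{-1}-1)\langle X,F\rangle F'}{\langle F,F'\rangle}. \tag{2.1}
$$
This is an orthogonal map, and four distinct points are concircular with cross ratio $[f_i;f_j;f_k;f_l]=q$ precisely when $f_k=\Gamma^q_{f_j,f_l}f_i$. One may take this as the definition of the real cross ratio. We need (2.1) only to translate definitions.

Let $M\subset\mathbb Z^2$ be a rectangular grid, with edges $(ij)$ and faces $(ijkl)$.

**Def. 2.1.** *A net $f:M\to S^3$ is **isothermic** if each face has four distinct concircular vertices with $[f_i;f_j;f_k;f_l]=a_{ij}/a_{il}$, where $a$ is a real function on unoriented edges that agrees on opposite edges of each face.*

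In particular, $a_{ij}\ne0$ and $a_{ij}\neq a_{il}$.

We say that four null vectors form a *Moutard quadrilateral* $(F_i,F_j,F_k,F_l)$ if
$$
F_k-F_i=c\,(F_j-F_l)\quad\text{for some } c\neq0. \tag{2.2}
$$
Squaring $F_k+cF_l=F_i+cF_j$ and $F_k-cF_j=F_i-cF_l$ shows that opposite edges have equal products:
$$
\langle F_k,F_l\rangle=\langle F_i,F_j\rangle,\qquad \langle F_k,F_j\rangle=\langle F_i,F_l\rangle. \tag{2.3}
$$

**Lemma 2.2** (cf. [2]). *Let $a$ be a nowhere zero edge function with $a_{ij}\ne a_{il}$ on every face. A net $f$ is isothermic with this function if and only if it has a **Moutard lift**: a lift $F$ with $\langle F_i,F_j\rangle=a_{ij}$ whose faces are Moutard quadrilaterals.*

*Proof.* Suppose that $\langle F_i,F_j\rangle=a_{ij}$, $\langle F_i,F_l\rangle=a_{il}$ and $f_j\ne f_l$. By (2.1), the cross ratio condition says that $f_k$ is spanned by the null vector
$$
F_k=F_i+\frac{a_{ij}-a_{il}}{\langle F_j,F_l\rangle}(F_j-F_l). \tag{2.4}
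$$
Given an isothermic net, scale $F$ along the first row and column so that $\langle F_i,F_j\rangle=a_{ij}$, and fill in the faces by (2.4). The new edges have the right products by (2.3).

Conversely, the product of (2.2) with $F_l$ gives $c\langle F_j,F_l\rangle=a_{ij}-a_{il}\ne0$. Hence $f_j\neq f_l$, by symmetry $f_i\ne f_k$, and (2.4) holds. ◁

## 3. Conserved quantities

### 3.1. Links

Below, $\lambda$ is either a real number or an indeterminate. In the second case the vectors $P$ lie in $\mathbb R^{4,1}[\lambda]$, and "scalar" means a real polynomial. Every vector $P$ is attached to a null vector $F\in\mathbb R^{4,1}$, and we write
$$
p:=\langle P,F\rangle,
$$
with matching decorations on $p$, $P$ and $F$.

**Def. 3.1.** *Vectors $P$ at $F$ and $P'$ at $F'$ are **linked** if*
$$
P'-P=\lambda\,(p'F-pF'). \tag{3.1}
$$
*Let $F$ be a Moutard lift of an isothermic net $f$. A map $P$ on $M$ is **$\lambda$-parallel** along $F$ if $P_i$ and $P_j$ are linked on every edge. For indeterminate $\lambda$, such a map is a **polynomial conserved quantity**. It is **normalized of degree $N$** if $P=\lambda^NZ+\dots+Q$ with $|Z|^2\equiv1$. The net is **special isothermic of type $N$** if $N$ is the least degree of a normalized conserved quantity.*

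The relation (3.1) is symmetric, and it is linear in the pair $(P,P')$.

**Lemma 3.2.** *Let $a=\langle F,F'\rangle$.*

(i) *The vectors at $F'$ linked to $P$ are exactly the vectors $P'=P+\lambda(p'F-pF')$, where the scalar $p'$ solves*
$$
(1-\lambda a)\,p'=\langle P,F'\rangle. \tag{3.2}
$$
*In particular, there is at most one if $1-\lambda a\neq0$.*

(ii) *If $P,R$ at $F$ are linked to $P',R'$ at $F'$, then $\langle P',R'\rangle=\langle P,R\rangle$.*

*Proof.* The product of (3.1) with $F'$ is (3.2). Conversely, if $p'$ solves (3.2), then the vector in (i) has $\langle P',F'\rangle=p'$ and so satisfies (3.1).

For (ii), write (3.1) as $P'-\lambda p'F=P-\lambda pF'$ and square. By (3.2) and symmetry, both mixed terms equal $-2\lambda(1-\lambda a)pp'$. Hence $|P'|^2=|P|^2$, and the claim follows by polarization. ◁

For $a\ne0$ and $\lambda a\neq1$, part (i) reads $P'=\Gamma^{1-\lambda a}_{f',f}P$. This is the connection of [4, Def. 2.4]. So Def. 3.1 agrees with [4, Defs. 3.1 and 3.12] and does not depend on the choice of Moutard lift. Multiplying the edge function $a$ by a constant merely rescales $\lambda$.

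### 3.2. Superposition

**Lemma 3.3.** *On a Moutard quadrilateral (2.2), let $P_i$ be linked to $P_j$ and to $P_l$. Then the vector*
$$
P_k:=P_i+\lambda c\,(p_jF_l-p_lF_j) \tag{3.3}
$$
*at $F_k$ is also linked to $P_j$ and to $P_l$.*

*Proof.* Put $a=\langle F_i,F_j\rangle$ and $b=\langle F_i,F_l\rangle$. Take the product of (3.3) with $F_k$, using (2.2) and (3.2) for the first term and (2.3) for the second:
$$
p_k=p_i+c\{(1-\lambda a)p_j-(1-\lambda b)p_l\}+\lambda c\,(ap_j-bp_l)=p_i+c\,(p_j-p_l).
$$
Together with (2.2), this gives
$$
\lambda(p_kF_j-p_jF_k)=\lambda(p_iF_j-p_jF_i)+\lambda c\,(p_jF_l-p_lF_j)=(P_i-P_j)+(P_k-P_i),
$$
which is the link to $P_j$. Exchanging $j$ with $l$ and $c$ with $-c$ leaves (2.2) and (3.3) unchanged, and gives the link to $P_l$. ◁

## 4. The Bäcklund transformation

From now on, $f$ is an isothermic net with Moutard lift $F$. The following are the notions of [4, Defs. 4.1 and 4.4].

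**Def. 4.1.** *A **Darboux transform** of $f$ with parameter $\mu\in\mathbb R\setminus\{0\}$ is a net $\hat f:M\to S^3$ with a lift $U$ that is $\mu$-parallel along $F$. Given a polynomial conserved quantity $P$ of $f$, it is a **Bäcklund transform** of $(f,P)$ if also $P(\mu)\perp\hat f$.*

We call $\hat f$ *proper* if $\hat f_i\neq f_i$ for all $i$. If $\hat f_i=f_i$, then (3.1) forces $\hat f_j=\hat f_i$ at every neighbour $j$. So only a proper transform can be isothermic and be transformed again. For a proper transform, $\hat F$ will always denote the lift with
$$
\langle F,\hat F\rangle=1/\mu .
$$

### 4.1. Transport along a Darboux transform

**Lemma 4.2.** *Let $\hat f$ be a proper Darboux transform of $f$ with parameter $\mu$. Then:*

(i) *$(F_i,F_j,\hat F_j,\hat F_i)$ is a Moutard quadrilateral for every edge $(ij)$;*

(ii) *$\hat f$ is isothermic, with the same function $a$ and with Moutard lift $\hat F$;*

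(iii) *$f$ is a Darboux transform of $\hat f$ with parameter $\mu$.*

*Proof.* We have $U=\theta\hat F$ with $\theta=\mu\langle U,F\rangle\neq0$. So (3.1) for $U$ reads
$$
\theta_j(\hat F_j-F_i)=\theta_i(\hat F_i-F_j). \tag{4.1}
$$
This is (i), and (2.3) gives $\langle\hat F_i,\hat F_j\rangle=a_{ij}$.

For any four vectors, the cyclic sum $X_1\wedge X_2+\dots+X_4\wedge X_1$ equals $(X_3-X_1)\wedge(X_4-X_2)$. Consider the cube formed by a face of $F$ and the corresponding face of $\hat F$. The sums for its six oriented faces add up to zero, and five of the faces are Moutard. Hence the diagonals $\hat F_k-\hat F_i$ and $\hat F_j-\hat F_l$ of the sixth are linearly dependent. Neither vanishes, because $a_{ij}\neq a_{il}$. Now (ii) follows from Lemma 2.2.

Finally, (4.1) is unchanged under $(F,\hat F,\theta)\mapsto(\hat F,F,1/\theta)$, which proves (iii). ◁

**Lemma 4.3.** *In this situation, let $\lambda$ be an indeterminate or a real number other than $\mu$. If $P$ is $\lambda$-parallel along $F$ and is linked at each vertex to $\hat P$ at $\hat F$, then $\hat P$ is $\lambda$-parallel along $\hat F$.*

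*Proof.* On the quadrilateral of Lemma 4.2 (i), Lemma 3.3 gives a vector at $\hat F_j$ linked to both $P_j$ and $\hat P_i$. By the uniqueness in Lemma 3.2 (i), this vector is $\hat P_j$. ◁

For indeterminate $\lambda$, equation (3.2) for the pair $F,\hat F$ is solvable exactly when $1-\lambda/\mu$ divides $\langle P,\hat F\rangle$. This is the Bäcklund condition.

**Cor. 4.4.** *Let $\hat f$ be a proper Bäcklund transform of $(f,P)$. Then $P$ is linked to a unique $\hat P$ at $\hat F$, and this is a polynomial conserved quantity of $\hat f$, the **induced** one. It satisfies $\hat P(0)=P(0)$ and $|\hat P|^2=|P|^2$, and it is normalized of degree $N$ if $P$ is. Moreover, $f$ is a Bäcklund transform of $(\hat f,\hat P)$.*

*Proof.* The first assertions follow from (3.1) and Lemmas 3.2 and 4.3. The last follows from Lemma 4.2 (iii) and the symmetry of links.

Let $P$ have degree $N$. Then (3.2) on an edge of $f$ gives $\deg p<N$, and (3.2) for $F,\hat F$ gives $\deg\hat p<N$. Hence $\deg\hat P\le N$ by (3.1). The coefficient of $\lambda^{2N}$ in $|\hat P|^2=|P|^2$ gives the normalization. ◁

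Thus a Bäcklund transformation does not raise the type. Applying the corollary to $(\lambda-\mu)P$ shows that any proper Darboux transformation raises it by at most one. This is [4, Thm. 4.3].

### 4.2. Bianchi permutability

In this section, superscripts on letters are labels.

**Thm. 4.5 (Bianchi permutability).** *Let $f$ be special isothermic of type $N$, with normalized conserved quantity $P$ of degree $N$. Let $f^1,f^2$ be proper Bäcklund transforms of $(f,P)$, with parameters $\mu_1,\mu_2$ and induced quantities $P^1,P^2$. Then there is a net $f^{12}$ that is a Bäcklund transform of $(f^1,P^1)$ with parameter $\mu_2$, and of $(f^2,P^2)$ with parameter $\mu_1$.*

*If $\mu_1\ne\mu_2$ and $f^1_i\neq f^2_i$ for all $i$, then both transformations are proper. They induce the same Moutard lift of $f^{12}$ and the same normalized conserved quantity of degree $N$:*
$$
F^{12}=F+c\,(F^1-F^2),\qquad P^{12}=P+\lambda c\,(p^1F^2-p^2F^1),\qquad c=\frac{1/\mu_1-1/\mu_2}{\langle F^1,F^2\rangle}. \tag{4.2}
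$$

*Proof.* If $\mu_1=\mu_2$, take $f^{12}=f$, by Cor. 4.4. Otherwise put $b_n=1/\mu_n=\langle F,F^n\rangle$ and
$$
G:=\langle F^1,F^2\rangle F+(b_1-b_2)(F^1-F^2).
$$
This expression is symmetric in the labels $1$ and $2$. It vanishes nowhere, since $\langle G,F\rangle=(b_1-b_2)^2$.

Take $\lambda=\mu_2$, and let $U=\theta F^2$ be the lift of $f^2$ that is $\mu_2$-parallel along $F$. By Lemma 3.2 (i), the vector at $F^1$ linked to $U$ is
$$
W=\theta\Big(F^2+\frac{\mu_2\langle F^1,F^2\rangle}{1-\mu_2b_1}\,F-F^1\Big)=\frac{\theta}{b_2-b_1}\,G .
$$
By Lemma 4.3, $W$ is $\mu_2$-parallel along $F^1$. Since $P(\mu_2)$ is linked to $P^1(\mu_2)$, Lemma 3.2 (ii) gives
$$
|W|^2=|U|^2=0,\qquad \langle W,P^1(\mu_2)\rangle=\langle U,P(\mu_2)\rangle=0 .
$$
So $f^{12}:=\mathbb RG$ is a Bäcklund transform of $(f^1,P^1)$ with parameter $\mu_2$. By the symmetry of $G$, it is also one of $(f^2,P^2)$ with parameter $\mu_1$.

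If $\langle F^1,F^2\rangle$ has no zeros, then $F^{12}=G/\langle F^1,F^2\rangle$ completes a Moutard quadrilateral $(F,F^1,F^{12},F^2)$ at each vertex. By (2.3), $\langle F^{12},F^1\rangle=b_2$ and $\langle F^{12},F^2\rangle=b_1$. So both transformations are proper, with lift $F^{12}$. By Lemma 3.3, $P^{12}$ is linked to both $P^1$ and $P^2$, and Cor. 4.4 applies. ◁

By (2.4) and (4.2), $[f;f^1;f^{12};f^2]=\mu_2/\mu_1$, so the fourth net is that of [4].

The construction works for any conserved quantity $P$. With $P=0$ it gives permutability of the Darboux transformation. Nor need the nets have equal types: if $P^1(\mu_1)=0$, so that the type drops, one may replace $P^1$ by $P^1/(\lambda-\mu_1)$ without affecting the Bäcklund condition at $\mu_2\ne\mu_1$.

## 5. Nets of constant mean curvature

### 5.1. Bianchi quadrilaterals of cmc nets

Let $P=\lambda Z+Q$ be a normalized linear conserved quantity. By (3.1) and Lemma 3.2 (ii), the vector $Q$ and the polynomial
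$$
|P|^2=\lambda^2-2H\lambda-\kappa,\qquad H:=-\langle Z,Q\rangle,\quad \kappa:=-|Q|^2,
$$
are constant on $M$. Following [4, Def. 5.1], $f$ is then called cmc in the space form of curvature $\kappa$ defined by $Q$, with mean curvature $H$ and mean curvature spheres $Z$. Both $Q$ and $|P|^2$ are preserved in Cor. 4.4, and $p=\langle Q,F\rangle$ because $\deg p<1$. Hence:

**Cor. 5.1.** *If $f$ is cmc, then all four nets in (4.2) are cmc in the same space form with the same mean curvature, and*
$$
Z^{12}=Z+c\,\big(\langle Q,F^1\rangle F^2-\langle Q,F^2\rangle F^1\big).
$$

### 5.2. Comparison with the older definitions

Links also give [4, Thms. 5.5 and 5.7], without the Calapso transformation used there. The Euclidean part of the argument is close to [4, Sect. 5.2] and [3, Sect. 4].

On an edge $(ij)$, write $dg=g_j-g_i$ and $\bar g=\frac12(g_i+g_j)$. A *Christoffel transform* of an isothermic net $f$ in $\mathbb R^3$ is a net $f^*$ such that $df^*$ is a nonzero constant multiple of $a\,df/|df|^2$. The older notions, in the form used in [4], are as follows:

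- $f$ is *minimal* [1] if it has a Christoffel transform in the unit sphere;
- $f$ has *mean curvature* $H\neq0$ [11] if it has a *parallel net*, that is, a net at constant distance $1/|H|$ which is both a Christoffel and a Darboux transform;
- a net in hyperbolic space is *horospherical* [12] if it is a Darboux transform of an isothermic net in the sphere at infinity $Q^\perp$.

**Thm. 5.2.** *Let $f$ be an isothermic net, not contained in a line, in the space form defined by $Q$, so that $q:=\langle Q,F\rangle$ has no zeros. For a suitable scaling of $a$, it has a normalized conserved quantity $\lambda Z+Q$*

(i) *with $\kappa=H=0$ if and only if it is minimal;*

(ii) *with $\kappa=0\ne H$ if and only if it has a parallel net at distance $1/|H|$;*

(iii) *with $\kappa=-H^2<0$ if and only if it is horospherical.*

*Proof.* Put $E=-F/q$ and $t=q_iq_j=a_{ij}/\langle E_i,E_j\rangle$. By (3.1), $\lambda Z+Q$ is conserved if and only if $Z\perp E$ and $dZ=t\,dE$.

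For $\kappa=0$, take $Q=(1,0,0,0,-1)$ with the first coordinate timelike. Then $E=\big(\frac{1+|f|^2}2,f,\frac{1-|f|^2}2\big)$ and $t=-2a/|df|^2$. The unit vectors $Z\perp E$ with $\langle Z,Q\rangle=-H$ are
$$
Z=HE+(0,n,0)+\langle n,f\rangle Q,\qquad |n|=1 .
$$
For these, $dZ=t\,dE$ becomes
$$
dn=(t-H)\,df,\qquad \langle\bar n,df\rangle=0. \tag{5.1}
$$
Up to the scaling of $a$, the first equation says that $n+Hf$ is a Christoffel transform. It implies the second wherever $t\ne H$, because $\langle\bar n,dn\rangle=0$. As $t\neq0$, this proves (i).

For (ii), put $f^*=f+n/H$. If (5.1) holds, then $P(2H)$ is null and spans $f^*$, so $f^*$ is also a Darboux transform.

Conversely, let $f^*$ be a parallel net, with Darboux parameter $\mu$. Only edges with $t=H$ need checking. There $(f_i,f_j,f^*_j,f^*_i)$ is a parallelogram, and it is concircular by Lemma 4.2 (i). So it is a rectangle, and (5.1) holds, unless it lies in a line. In that case its cross ratio $\mu a_{ij}$ equals $H^2|df|^2=-2Ha_{ij}$. On an edge satisfying (5.1), however, the cross ratio is $-H^2\langle df,df^*\rangle=2Ha_{ij}$. Since $\mu$ is constant, one collinear parallelogram would make every edge of this kind, and $f$ would lie in a line.

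For (iii), let $\kappa=-H^2<0$. Then $P(H)$ is null, is orthogonal to $Q$, and has $\langle P(H),F\rangle=q\ne0$. So it spans a proper Darboux transform in $Q^\perp$, and $f$ is horospherical by Lemma 4.2.

Conversely, let $f$ be a Darboux transform, with parameter $\mu$, of an isothermic net $g\perp Q$. Scale $a$ so that $\mu^2=|Q|^2$. Then $(1-\lambda/\mu)Q$ is a normalized conserved quantity of $g$ that vanishes at $\mu$. By Cor. 4.4 it induces a normalized linear conserved quantity of $f$, with constant term $Q$ and square $(\lambda-\mu)^2$. Hence $H=\mu$ and $\kappa=-H^2$. ◁
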